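\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Width of the nonthermal window around integrability in finite one-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the strength of the integrability-breaking terms that hardcore bosons on a ring of $L$ sites need in order to thermalize. The bounds hold at infinite times, without disorder, for most values of one parameter. Around the free point, thermalization and the eigenstate thermalization hypothesis fail at finite temperature for all couplings up to $\exp(-4\sqrt{L\ln L})$. Around the integrable point with interaction $V$, they fail up to $\exp(-C\sqrt{|V|}\,L)$. For infinitely many sizes, couplings $e^{-\epsilon L}$ with arbitrarily small $\epsilon$ leave the current conserved for every initial state. The nonthermal window can therefore be wider than any power of the many-body level spacing.
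\end{abstract}

\maketitle

In classical mechanics, the Kolmogorov-Arnold-Moser theorem explains why a weakly perturbed integrable system can avoid equilibrium forever. For chains with short-range couplings, one can even bound from below how the admissible perturbation shrinks with the number of particles \cite{wayne}. Much less has been proved for quantum chains.

The quantum problem became pressing when one-dimensional (1D) Bose gases were seen not to thermalize \cite{kinoshita}. Rigol \cite{rigol} addressed it by diagonalizing hardcore bosons on up to 24 sites. He found a window around integrability in which thermalization fails, traced this to a failure of the eigenstate thermalization hypothesis (ETH) \cite{eth}, and asked what happens to the window in larger systems.

Later numerical work indicates that the window closes \cite{santos}, but there is no agreement on how fast \cite{adans}. Level statistics have suggested a power of $1/L$ \cite{modak}. The sensitivity of eigenstates to perturbations has suggested an exponential law \cite{pandey}, or a power of the level spacing \cite{leblond}. Bulchandani, Huse, and Gopalakrishnan \cite{bhg}, building on Ref.~\cite{agkl}, argued heuristically that both laws occur, with a power law around free fermions. Rigorous work has classified local conservation laws \cite{shiraishi}, found exact nonthermal eigenstates at fine-tuned couplings \cite{batista}, and bounded the lifetimes of such states under perturbations \cite{lin}. We know of no proved bound on the width of the window, at infinite times, for a clean chain of this kind. Here we obtain such bounds for the model of Ref.~\cite{rigol}.

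We take $N_b$ hardcore bosons on a ring threaded by a flux $L\phi$. With $t=1$ and $m_j=n_j-1/2$,
\begin{eqnarray}
H&=&\sum_{j=1}^L\Big\{-\big(e^{i\phi}b_j^\dagger b_{j+1}+\textrm{H.c.}\big)+Vm_jm_{j+1}\nonumber\\
&&-t'\big(e^{2i\phi}b_j^\dagger b_{j+2}+\textrm{H.c.}\big)+V'm_jm_{j+2}\Big\}.
\end{eqnarray}
The phase $\phi\in[0,2\pi/L)$ only twists the boundary condition. The distance from the integrable line is $\lambda'=|t'|+|V'|$, and the distance from the free point is $\lambda=|V|+\lambda'$. The filling $\nu=N_b/L$ tends to a limit in $(0,1)$, and we write
\[
\ell=\sqrt{L\ln L}.
\]
All statements hold for sufficiently large $L$. ``For most'' means outside a fraction $e^{-\ell/10}$ of the range of a parameter. The excluded set may depend on the other couplings. The proofs are in the supplementary material.

Our first observable is the current $J=\partial_\phi H$. Its nearest-neighbor part is a moment of the bosonic momentum distribution,
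\begin{equation}
J_0=2\sum_k\sin(k+\phi)\,n(k).\label{moment}
\end{equation}
In equilibrium $\langle J\rangle=O(1)$. An eigenstate with a current of order $L$ thus violates ETH, which we understand as a statement about all eigenstates in the bulk of the spectrum.

Can such a current survive once integrability is broken? Let $|\theta\rangle$ be the ground state of the free model at hopping phase $-\theta$, where $\theta$ is a multiple of $2\pi/L$. (A fixed angle stands for the nearest such multiple.) This is a boosted Fermi sea, the initial state of a flux quench \cite{flux}. After the quench, its energy and current per site approach
\begin{equation}
(e_\theta,j_\theta)=\frac{2\sin\pi\nu}{\pi}\,(-\cos\theta,\ \sin\theta).\label{ej}
\end{equation}
As $\theta$ runs from $0$ to $\pi/2$, the effective temperature runs from zero to infinity.

\begin{theorem}
Let $\lambda\le e^{-4\ell}$. For most $\phi$, each of the $L$ states $|\theta\rangle$ has squared overlap at least $1-e^{-2\ell}$ with an eigenstate of $H$.
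\end{theorem}

ETH therefore fails at every finite temperature. The return probability after the flux quench stays above $1-4e^{-2\ell}$ at all times. By Eq.~(\ref{moment}), the measure of thermalization used in Ref.~\cite{rigol} obeys
\[
\frac{\sum_k|n_{diag}(k)-n_{th}(k)|}{N_b}\ge\frac{\sin\pi\nu}{\pi\nu}\,|\sin\theta|-o(1),
\]
where $n_{diag}$ is the infinite-time average and $n_{th}$ is the thermal prediction. Resolving the total quasimomentum does not restore ETH. For example, at $\nu=1/3$ and $\theta$ a multiple of $6\pi/L$, the states $|\pm\theta\rangle$ have zero quasimomentum, the same energy density, and opposite current densities.

The twist can be dispensed with. We then use $U=\sum_jm_jm_{j+1}$, which up to a constant is the moment $\sum_k\cos k\,N(k)$ of the density structure factor.

\begin{theorem}
Let $\phi=0$, let $L$ be odd, and fix $0<\theta<\pi/2$. Let $|t'|,|V'|\le\lambda_0=e^{-6\ell}$. For most $V\in[-\lambda_0,\lambda_0]$, there is an eigenstate of $H$ whose energy and $\langle U\rangle$ equal those of $|\theta\rangle$ up to $o(1)$. Starting from $|\theta\rangle$, $\langle U\rangle$ changes by $o(1)$ uniformly in time. It lies below the canonical value at the same energy by $L(\sin\pi\nu\,\sin\theta/\pi)^2+o(L)$.
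\end{theorem}

We turn to the interacting integrable point, where $V$ does not decrease with $L$. The free Fock states no longer approximate eigenstates there, and the conserved energy current takes over their role.

\begin{theorem}
Let the limiting filling differ from $1/2$.

(a) Fix $0<\theta<\pi/4$ with $\tan\theta<|\cos\pi\nu|$. There is a constant $C=C(\nu,\theta)$ with the following property. Fix $v\in(0,1]$, and let $|V|\le v$ and $\lambda'\le\exp(-C\sqrt v\,L)$. For most $\phi$, $H$ has an eigenstate whose energy and current per site are within $C\sqrt v$ of $(e_\theta,j_\theta)$.

(b) Fix any $V\neq0$, and let $\lambda'\le6^{-L}$. For most $\phi$, $H$ has an eigenstate with $|\langle J\rangle|\ge cL$, where $c=c(\nu,V)>0$.
\end{theorem}

Part (b) covers the point $V=t$, $\nu=1/3$ studied in Ref.~\cite{rigol}. Part (a) is much stronger at small $V$. The level spacing at the energy density $e_\theta$ is exponentially small, with a rate that stays positive as $V\to0$. Given any positive power of that spacing, the window is wider than it for all sufficiently small fixed $V$.

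So far the nonthermal states are special. Does the whole spectrum remember integrability? For suitable sizes it does.

\begin{theorem}
For every $\epsilon>0$ there are an integer $M$ and a constant $c>0$ with the following property. Let $L$ be a multiple of $M$, and let $\lambda\le e^{-\epsilon L}$. For most $\phi$, there is a real function $g$ such that $\|J-g(H)\|\le e^{-cL}$. The same holds for prime $L$, apart from a set with $O(x^{1/2})$ members below $x$. Consequently:

(i) For every initial state, $\langle J\rangle$ changes by at most $2e^{-cL}$ at all times.

(ii) The points $(E_\alpha,J_{\alpha\alpha})$ of the eigenstates can be matched one to one with those of the free model, with errors $O(e^{-cL})$.
\end{theorem}

The function $g$ is far from smooth. By (ii), the current per site fluctuates between eigenstates by $\sqrt{2\nu(1-\nu)/L}$ to leading order, exactly as at integrability. ETH predicts exponentially small fluctuations.

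One mechanism underlies the four theorems. For most twists, the current is almost a multiple of the identity inside every energy window of width $5^{-L}$. This follows from a concavity property of eigenvalue sums, and it holds however chaotic $H$ may be. A current that survives for a sufficiently long exponential time then survives forever. It remains to construct very accurate approximate eigenstates, or quasimodes. Passing from quasimodes to eigenstates by varying a parameter is an idea of Hassell \cite{hassell}, applied by Gomes \cite{gomes} to perturbed integrable systems in the semiclassical limit. Yin, Nandkishore, and Lucas \cite{yin} combined a barrier with weak random detuning to localize many-body eigenstates. Here only one parameter is available, and the extremal position of the boosted sea lets it detune all nearby resonances.

In summary, the breakdown of thermalization seen in Ref.~\cite{rigol} occurs for all large sizes, and near the free point its window closes more slowly than any exponential. Our results are asymptotic lower bounds. They do not reach the power law proposed in Ref.~\cite{bhg}, and they do not establish thermalization outside the window or decide what happens at fixed $\lambda'$ as $L\to\infty$. Theorem 3 concerns atypical eigenstates, so it is compatible with the exponential scaling found for typical ones in Ref.~\cite{leblond}. Whether a subexponential window exists at fixed $V\ne0$ remains open.

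\onecolumngrid
\begin{center}
{\large\bf Supplementary material}
\end{center}

\subsection{Hamiltonian and Fock States}

We write $H=H_0+W=H_V+W'$, where $H_0$ is the nearest-neighbor hopping and $H_V=H_0+VU$. The dimension of the Hilbert space is $D\le2^L$. Each hopping bond has norm one, so for $|t'|\le1/4$,
\[
\|W\|\le\lambda L,\quad\|W'\|\le\lambda'L,\quad\|J-J_0\|\le2\lambda'L,\quad\|J\|\le2L,\quad\|\partial_\phi^2H\|\le2L.
\]
The unitary $\exp(2\pi i\sum_jjn_j/L)$ shifts $\phi$ by $2\pi/L$. The spectrum is therefore periodic in $\phi$ with that period. The letters $c$ and $C$ denote positive constants, independent of $L$, that may change from line to line.

The Jordan-Wigner fermions have momenta $k\in(2\pi/L)[\mathbb Z+(N_b-1)/2]$. A Fock state $\sigma$ is a set of $N_b$ such momenta. The operator $Z=\sum_jb_j^\dagger b_{j+1}$ is diagonal in this basis, with
\[
Z(\sigma)=\sum_{k\in\sigma}e^{ik},\qquad H_0=-2\,\textrm{Re}(e^{i\phi}Z),\qquad J_0=2\,\textrm{Im}(e^{i\phi}Z).
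\]
We denote the eigenvalues of $H_0$ by $E_\sigma$. Equation (\ref{moment}) follows from $Z=\sum_ke^{ik}n(k)$.

Let $d(\sigma,\sigma')=|\sigma\setminus\sigma'|$. Since $b_j^\dagger b_{j+2}=c_j^\dagger(1-2n_{j+1})c_{j+2}$, the operator $W$ is at most quartic in the fermions. It connects only states with $d\le2$ and equal total quasimomentum. A ball of radius $R$ contains at most $\sum_{i\le2R}\binom Li\le(eL/2R)^{2R}$ states. For $r=\lceil L/\ell\rceil$, balls of radius $2r$ and $4r$ thus contain at most $e^{(2+o(1))\ell}$ and $e^{(4+o(1))\ell}$ states.

The sea $|\theta\rangle$ is the arc $\sigma_\theta$ of $N_b$ consecutive momenta centered at $\theta$. It has $Z=z_0e^{i\theta}$, with $z_0=\sin(\pi\nu)/\sin(\pi/L)$. Setting $\vartheta=\theta+\phi$, we define
\begin{equation}
X=z_0-\textrm{Re}(e^{-i\theta}Z)=z_0+\tfrac12(H_0\cos\vartheta-J_0\sin\vartheta).\label{X}
\end{equation}
With $x(k)=\cos\pi\nu-\cos(k-\theta)$, which is negative exactly on $\sigma_\theta$, we have
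\begin{equation}
X(\sigma)=\sum_{k\in\sigma\triangle\sigma_\theta}|x(k)|,\qquad X\ge\frac cL\big(1-|\theta\rangle\langle\theta|\big).\label{gap}
\end{equation}
The inequality holds because $|x(k)|$ is at least $c$ times the distance from $k$ to the points $\theta\pm\pi\nu$, which lie midway between allowed momenta.

We also need
\begin{equation}
|Z(\sigma)|\le z_0,\qquad\text{and}\qquad|Z(\sigma)|\le z_0-c/L\quad\text{unless $\sigma$ is a sea.}\label{modulus}
\end{equation}
To see this, order the momenta by their distances $d_1\le d_2\le\dots$ from $\arg Z(\sigma)$, alternating between the two sides. Then $d_{i+2}=d_i+2\pi/L$, and $|Z(\sigma)|$ is the sum of $\cos d_i$ over the occupied momenta. This sum is largest for the first $N_b$ momenta, which form a sea. Replacing the last of them by the next one also gives a sea. Any other set contains an index $\ge N_b+2$ or misses an index $\le N_b-1$, and one exchange then raises the sum by at least $c/L$.

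Finally, $|\cos y|$ is at least $2/\pi$ times the distance from $y$ to the nearest zero. For $\zeta=Z(\sigma)-Z(\sigma')\ne0$, it follows that
\begin{equation}
|E_\sigma-E_{\sigma'}|\ge\delta\quad\text{outside a fraction }\frac{L\delta}{4|\zeta|}\text{ of the twists.}\label{denom}
\end{equation}

\subsection{The Current in Thermal Ensembles}

Let $F_m(\phi)$ be the sum of the $m$ lowest eigenvalues of $H$. By Ky Fan's principle \cite{fan}, it is the minimum of $\tr\Pi H$ over projectors $\Pi$ of rank $m$. Taylor's formula gives, for every such $\Pi$ and every real $h$,
\begin{equation}
F_m(\phi+h)\le\tr\Pi H+h\tr\Pi J+mLh^2,\label{fan}
\end{equation}
where $H$ and $J$ are taken at $\phi$.

Choose the minimizing projector $\Pi_m$ and $h=\pm2\pi/L$. Periodicity yields $|\tr\Pi_mJ|\le2\pi m$, a version of Bloch's theorem \cite{bohm}. A canonical state at positive temperature is a convex combination of the states $\Pi_m/m$, so it has $|\langle J\rangle|\le2\pi$. Negative temperatures follow from $H\to-H$. A microcanonical shell with levels $m_1<\alpha\le m_2$ has $|\langle J\rangle|\le2\pi(m_1+m_2)/(m_2-m_1)$. This is $O(1)$ whenever the shell holds a fixed fraction of the levels below its upper edge.

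Applying Eq.~(\ref{fan}) with $m=1$ and $h$ a multiple of $2\pi/L$ also shows that an eigenstate with current $jL$ lies at least $j^2L/4-o(1)$ above the ground state. The same holds for its distance from the top of the spectrum. Eigenstates with an extensive current are therefore in the bulk.

\subsection{The Current in Narrow Energy Windows}

We call a unit vector $\psi$ a quasimode of energy $E$ if $\|(H-E)\psi\|\le e^{-1.7L}$.

\begin{lemma}
Let $|t'|\le1/4$. Outside a fraction $e^{-L/10}$ of the twists, the following hold.

(a) Any two unit vectors in the spectral subspace of an interval of length $5^{-L}$ have currents that differ by at most $e^{-L/20}$.

(b) For each quasimode $\psi$ there is an eigenstate with energy within $5^{-L}$ of $E$ and current within $2e^{-L/20}$ of that of $\psi$. Under time evolution, the current of $\psi$ changes by at most $2e^{-L/20}$.

The same is true at $\phi=0$ with $U$ in place of $J$, outside a fraction $e^{-L/10}$ of the values $V\in[-\lambda_0,\lambda_0]$.
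\end{lemma}

\begin{proof}
Set $\omega=5^{-L}$ and $p=e^{-L/10}$. For $h>0$, define
\[
\Delta_m=2F_m(\phi)-F_m(\phi+h)-F_m(\phi-h)+2mLh^2.
\]
Equation (\ref{fan}) shows that $\Delta_m\ge0$. By periodicity, its average over $\phi$ is $2mLh^2$. Markov's inequality, applied to $\sum_m\Delta_m$, gives $\Delta_m\le2D^2Lh^2/p$ for all $m$, outside a fraction $p$ of the twists.

Let $u$ and $u'$ be unit vectors in the spectral subspace of an interval of length $\omega$, and let $m-1$ levels lie below that interval. The projectors $\Pi=\Pi_{m-1}+|u\rangle\langle u|$ and $\Pi'=\Pi_{m-1}+|u'\rangle\langle u'|$ satisfy $\tr\Pi H,\tr\Pi'H\le F_m(\phi)+\omega$. We use Eq.~(\ref{fan}) for $(\Pi,h)$ and for $(\Pi',-h)$, and add the results:
\[
h\big(\langle J\rangle_{u'}-\langle J\rangle_u\big)\le2\omega+\Delta_m\le2\omega+2D^2Lh^2/p.
\]
With $h=D^{-1}\sqrt{\omega p/L}$, the difference of the currents is at most
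\[
4D\sqrt{L\omega/p}\le4\sqrt L\,e^{-0.06L}.
\]
This proves (a).

For (b), take the interval of length $\omega$ centered at $E$. The part of $\psi$ outside its spectral subspace has norm at most $2\cdot5^Le^{-1.7L}\le2e^{-0.09L}$, and this norm is constant in time. In particular, the interval contains an eigenvalue. Now apply (a) and $\|J\|\le2L$.

When the parameter is $V$, the Hamiltonian is affine in it, so the term $mLh^2$ is absent from Eq.~(\ref{fan}) and from $\Delta_m$. The function $F_m$ is concave, with slope at most $mL/4$ in modulus. Hence $\int_{\mathbb R}\Delta_m\,dV\le mLh^2/2$, and the average of $\Delta_m$ over $[-\lambda_0,\lambda_0]$ is at most $mLh^2/\lambda_0$. The argument goes through with $L$ replaced by $L/\lambda_0$. This costs a factor $e^{3\ell}$, which does not affect the conclusion.
\end{proof}

\subsection{Boosted Fermi Seas}

Here we prove Theorem 1. Set $r=\lceil L/\ell\rceil$, $\delta=e^{-2.2\ell}$, and $w=Le^{-4\ell}\ge\|W\|$.

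By Eq.~(\ref{gap}), every $\sigma\ne\sigma_\theta$ has $|Z(\sigma)-Z(\sigma_\theta)|\ge X(\sigma)\ge c/L$. We apply Eq.~(\ref{denom}) to each sea and each other state within distance $2r$ of it. Outside a fraction $CL^3\delta\,e^{(2+o(1))\ell}=e^{-(0.2-o(1))\ell}$ of the twists, all these pairs satisfy $|E_\sigma-E_{\sigma_\theta}|\ge\delta$. We also discard the twists excluded by Lemma 1.

Let $P$ project on the ball of radius $2r$ around $\sigma_\theta$. On this ball, $PHP$ has a normalized eigenvector $\psi$ whose eigenvalue $E$ is within $w$ of $E_{\sigma_\theta}$. Let $a_j$ be the norm of the part of $\psi$ at distance at least $j$ from $\sigma_\theta$, so that $a_j=1$ for $j\le0$. Projecting $(H_0-E)\psi=-PW\psi$ on distances at least $j\ge1$ gives
\[
(\delta-w)\,a_j\le w\,a_{j-2}.
\]
Thus $a_j\le\kappa a_{j-2}$ with $\kappa=e^{-1.7\ell}$. It follows that $a_1\le\kappa$ and
\[
\|(H-E)\psi\|=\|(1-P)W\psi\|\le w\,a_{2r-1}\le w\kappa^r\le e^{-1.7L}.
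\]
So $\psi$ is a quasimode. Since $J_0$ is diagonal, the current of $\psi$ is $J_0(\sigma_\theta)+O(L\kappa^2+w)$.

Lemma 1 now provides an eigenstate $\Psi$ in which $\langle H_0\rangle$ and $\langle J_0\rangle$ are within $O(e^{-3\ell})$ of their values in $|\theta\rangle$. Equation (\ref{X}) gives $\langle X\rangle_\Psi=O(e^{-3\ell})$, and Eq.~(\ref{gap}) gives $1-|\langle\theta|\Psi\rangle|^2\le e^{-2\ell}$. \qed

\subsection{Periodic Boundary Conditions}

Here we prove Theorem 2. Set $r=\lceil L/\ell\rceil$ and $w=3\lambda_0L\ge\|W\|$. Let $T$ be the off-diagonal part of $W$ in the Fock basis, so that $\|T\|\le2w$. Let $\tilde E_\sigma=E_\sigma+W_{\sigma\sigma}$. Wick's theorem gives
\begin{equation}
U_{\sigma\sigma}=\textrm{const}-|Z(\sigma)|^2/L.\label{U}
\end{equation}

\emph{First-order transitions.} By quasimomentum conservation, $T$ moves exactly two fermions, from $k_1,k_2$ to $k_3$ and $k_1+k_2-k_3$. The modulus of the change in $H_0$ is
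\[
8\left|\cos\frac{k_1+k_2}2\,\sin\frac{k_1-k_3}2\,\sin\frac{k_2-k_3}2\right|\ge\gamma\equiv\frac{32}{L^3}.
\]
The cosine does not vanish because $L$ is odd. Let $\mathcal R$ be the set of states within distance $4r$ of $\sigma_\theta$ that satisfy $|E_\sigma-E_{\sigma_\theta}|<\gamma/2$. Then $T$ has no matrix elements within $\mathcal R$.

\emph{Detuning.} The set $\mathcal R$ contains no sea other than $\sigma_\theta$. Indeed, $\sigma_{-\theta}$ is at a distance of order $L$, and the energies of the remaining seas differ from $E_{\sigma_\theta}$ by at least $c/L$. By Eqs.~(\ref{modulus}) and (\ref{U}), for each $\sigma\in\mathcal R\setminus\{\sigma_\theta\}$ the difference $\tilde E_\sigma-\tilde E_{\sigma_\theta}$ is an affine function of $V$ with slope at least $c/L$. Outside a fraction $e^{-(0.2-o(1))\ell}$ of the values of $V$, all these differences exceed $\delta=\lambda_0e^{-4.2\ell}$ in modulus.

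\emph{The quasimode.} Let $P$ project on the ball of radius $4r$. The vector $\chi=(H_0-E_{\sigma_\theta})^{-1}T|\theta\rangle$ is well defined, is orthogonal to $|\theta\rangle$, and has norm at most $2w/\gamma$. Moreover,
\[
(H-\tilde E_{\sigma_\theta})(|\theta\rangle-\chi)=-(W-W_{\sigma_\theta\sigma_\theta})\chi.
\]
Hence $PHP$ has, on the ball, a normalized eigenvector $\psi$ with $|E-\tilde E_{\sigma_\theta}|\le4w^2/\gamma\le\delta/2$.

Define $a_j$ as before, and let $a_j'$ be the corresponding norm for the part of $\psi$ outside $\mathcal R$. Outside $\mathcal R$ we have $|\tilde E_\sigma-E|\ge\gamma/4$, so $a_j'\le(8w/\gamma)a_{j-2}$ for all $j$. For $j\ge1$, the part of $\psi$ in $\mathcal R$ at distance at least $j$ has norm at most $(4w/\delta)a'_{j-2}$. Together these give
\[
a_j\le\Big(\frac{8w}\gamma+\frac{32w^2}{\gamma\delta}\Big)a_{j-4}\le\kappa\,a_{j-4},\qquad\kappa=e^{-1.7\ell},\quad j\ge1.
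\]
Thus $\|(H-E)\psi\|\le w\,a_{4r-1}\le w\kappa^r$, and $\psi$ is a quasimode within $2\kappa$ of $|\theta\rangle$, up to a phase. Lemma 1, in its version for $U$, gives the eigenstate and the bound on the time evolution.

\emph{The thermal value.} Since $\|W\|\to0$, the canonical state of $H$ approaches that of $H_0$ in trace norm. In the free canonical ensemble, $Z/L$ concentrates at its mean. The mean is real by reflection symmetry, and the energy fixes it to be $z_0\cos\theta/L+o(1)$. By Eq.~(\ref{U}), the thermal value of $U$ exceeds that in $|\theta\rangle$ by $z_0^2\sin^2\theta/L+o(L)$. \qed

\subsection{The Interacting Integrable Point}

Let $h_j$ be the bond terms of $H_V$. The energy current $Q=i\sum_j[h_j,h_{j+1}]$ commutes with $H_V$ \cite{zotos}. This remains true with a twist, because the commutator cancels locally and the twist is locally a gauge transformation. Evaluating the commutators gives $Q=Q_0+VQ_1$, with
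\[
Q_0(\sigma)=-2\sum_{k\in\sigma}\sin2(k+\phi),\qquad Q_1=\sum_j\iota_j\,(m_{j-1}+m_{j+2}),
\]
where $Q_0$ is diagonal in the Fock basis and $\iota_j=-i(e^{i\phi}b_j^\dagger b_{j+1}-\textrm{H.c.})$ is the bond current.

We first prove Theorem 3(a). Put $\xi=vL$. Unless stated otherwise, constants depend only on $\nu$ and $\theta$.

\emph{A conserved charge comparable to $X$.} Let $s=\sin\theta/(2\cos\pi\nu\cos2\theta)$. One checks that
\[
-2\cos k-2s\sin2k=\textrm{const}+q(k)\,x(k),\qquad q(k)=\frac2{\cos2\theta}\Big[\cos\theta+\frac{\sin\theta}{\cos\pi\nu}\sin(k+\theta)\Big].
\]
The conditions on $\theta$ make $q$ strictly positive. Define $K=H_V+sQ-\textrm{const}$, with the constant chosen so that $K|\theta\rangle=0$ at $V=\phi=0$. At that point, $K(\sigma)=\sum_{k\in\sigma\triangle\sigma_\theta}q(k)|x(k)|$. Restoring $V$ and $\phi$ changes $K$ by $O(\xi)$ in norm. Therefore
\begin{equation}
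C^{-1}X-C\xi\le K\le CX+C\xi.\label{compare}
\end{equation}

By Rellich's theorem \cite{kato}, the commuting operators $H_V$ and $K$ have a joint eigenbasis that is analytic in $\phi$. Call the eigenvalues $E_a(\phi)$ and $K_a(\phi)$. Then $E_a'=\langle J_0\rangle_a$, and each $K_a$ varies by $O(1)$ over the range of $\phi$. Let $*$ label a branch that minimizes $K_a(0)$. By Eq.~(\ref{compare}), $K_*\le C\xi$ and $\langle X\rangle_*\le C\xi$ for all $\phi$.

\emph{A barrier without resonances.} For a large constant $A$, let $P$ project on $K\le2A\xi$, and let $B$ project on $A\xi<K\le2A\xi$. Consider a branch $a$ that lies in the range of $B$ for some $\phi$. It has $\langle X\rangle_a\ge(A/C-C)\xi$ for all $\phi$. Equation (\ref{X}) gives
\[
(E_a-E_*)'\sin\vartheta=(E_a-E_*)\cos\vartheta-2\big(\langle X\rangle_a-\langle X\rangle_*\big)+O(\xi).
\]
We fix $A$ so large that $K_*\le A\xi$, and that $(E_a-E_*)'\le-1$ whenever $|E_a-E_*|\le1$. The difference $E_a-E_*$ then passes through $[-1,1]$ at most once. For $\delta\le1$, it lies in $(-\delta,\delta)$ for at most a fraction $L\delta/\pi$ of the twists.

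All such branches have $K_a(0)\le3A\xi$. By Eq.~(\ref{compare}) and the min-max principle, their number is at most the number of Fock states with $X\le C\xi$. For any $\beta>0$, Eq.~(\ref{gap}) bounds this number by
\[
e^{C\beta\xi}\prod_k\big(1+e^{-\beta|x(k)|}\big)\le e^{C\beta\xi+CL/\beta}.
\]
The choice $\beta=v^{-1/2}$ gives $\exp(C_1\sqrt v\,L)$ for a constant $C_1$. Set $\delta=\exp(-2C_1\sqrt v\,L)$. Outside an exponentially small fraction of the twists, every branch in the range of $B$ then satisfies $|E_a-E_*|\ge\delta$.

\emph{Tunneling through the barrier.} We use Araki's locality estimate \cite{araki}, whose short proof we recall. Write $K$ as a constant plus a sum of three-site terms of norm at most $\bar K$, and let $O$ act on three consecutive sites. In a nested commutator of order $n$, suppose that $j$ steps enlarge the supporting arc. Each of those steps has at most $4$ choices, and each other step has at most $3+2j$. With $y=2|z|\bar K$,
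\[
\|e^{zK}Oe^{-zK}\|\le\|O\|\sum_{n}\frac{y^n}{n!}\sum_{j\le n}\binom nj4^j(3+2j)^{n-j}=\|O\|\exp(3y+4ye^{2y}).
\]
Take $z=2/(Av)$ and $\Gamma=e^{z(K-A\xi)}$. Both $\|W'\|$ and $\|\Gamma W'\Gamma^{-1}\|$ are at most $w=C(v)\lambda'L$, where $C(v)$ also depends on $v$. If $\lambda'\le\exp(-3C_1\sqrt v\,L)$, then $w\le\delta/3$ for large $L$.

On the range of $P$, the operator $PHP$ has a normalized eigenvector $\psi$ with $|E-E_*|\le w$. It satisfies $B(H_V-E)\psi=-BW'\psi$. We multiply by $\Gamma$, which commutes with $B$ and $H_V$ and is at most one on the range of $P-B$. This gives
\[
(\delta-w)\|\Gamma B\psi\|\le w\|\Gamma\psi\|\le w\,(1+\|\Gamma B\psi\|).
\]
Hence $\|\Gamma B\psi\|\le1$ and $\|\Gamma\psi\|\le2$. On the range of $1-P$ we have $\Gamma^{-1}\le e^{-zA\xi}=e^{-2L}$. Therefore
\[
\|(H-E)\psi\|=\|(1-P)W'\psi\|\le2w\,e^{-2L},
\]
and $\psi$ is a quasimode.

Since $\psi$ lies in the range of $P$, it has $\langle X\rangle\le C\xi$. Using $|\langle Z\rangle|\le z_0$, we obtain
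\[
|\langle Z\rangle-z_0e^{i\theta}|^2\le2z_0\langle X\rangle\le CvL^2.
\]
The energy and current per site of $\psi$ are thus within $C\sqrt v$ of $(e_\theta,j_\theta)$. Lemma 1 transfers them to an eigenstate. \qed

For Theorem 3(b), note that every eigenstate of $H_V$ is a quasimode of $H$ when $\lambda'\le6^{-L}$. By Lemma 1, it suffices to find one with an extensive current.

The grand-canonical pressure of a finite-range chain is real analytic in its couplings \cite{araki}. The canonical pressure
\[
f(s,y)=\lim_{L\to\infty}L^{-1}\ln\tr_{N_b}e^{-sQ-yJ_0}
\]
is its Legendre transform in the chemical potential \cite{ruelle}, and is analytic near the origin. The convergence is uniform in the twist, since $\phi=O(1/L)$. In the infinite-temperature product state of density $\nu$, the current has zero mean and is uncorrelated with $N_b$ and with $Q_0$, while $\langle\iota_j^2\rangle=2\nu(1-\nu)$. Thus $\partial_yf(0,0)=0$ and, as in Ref.~\cite{zotos},
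\[
\partial_s\partial_yf(0,0)=\lim_{L\to\infty}L^{-1}\langle QJ_0\rangle=2V\nu(1-\nu)(2\nu-1)\ne0.
\]
For a small fixed $s\ne0$ we therefore have $\partial_yf(s,0)\ne0$. Convexity in $y$ implies convergence of the finite-size derivatives, so the state proportional to $e^{-sQ}$ has an extensive current. This state is a mixture of eigenstates of $H_V$, and at least one of them has an extensive current. \qed

\subsection{All Eigenstates}

Here we prove Theorem 4. Fix $r=\lceil8/\epsilon\rceil$. Constants may now depend on $\epsilon$.

\emph{Small denominators.} If $d(\sigma,\sigma')\le2r$, then $\zeta=Z(\sigma)-Z(\sigma')$ is, up to a phase, a signed sum of at most $4r$ $L$th roots of unity. We claim that, for the sizes in the theorem,
\begin{equation}
\zeta=0\qquad\text{or}\qquad|\zeta|\ge e^{-\epsilon L/8}.\label{arith}
\end{equation}
Such a sum is an algebraic integer in a field of degree $\textrm{tot}(L)$, where tot is Euler's totient. If it is nonzero, the product of its conjugates is a nonzero integer. Each conjugate has modulus at most $4r$, so $|\zeta|\ge(4r)^{-\textrm{tot}(L)}$. Choose $M$ such that the product of $1-1/p$ over its prime factors is at most $\epsilon/(8\ln4r)$. This is possible because $\sum_p1/p$ diverges. Equation (\ref{arith}) then holds for every multiple $L$ of $M$.

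For primes we use a theorem of Habegger \cite{habegger}. Given nonzero complex numbers $a_0,\dots,a_n$ and $\eta>0$, there are constants $C$ and $b$ such that at most $Cx^\eta$ primes $p\le x$ admit $p$th roots of unity $\zeta_i$ with
\[
0<|a_0+a_1\zeta_1+\dots+a_n\zeta_n|<C^{-1}p^{-b}.
\]
Taking $\eta=1/2$ and the finitely many choices $a_i=\pm1$, $n<4r$, proves Eq.~(\ref{arith}) in this case too.

There are only polynomially many values of $\zeta$. By Eq.~(\ref{denom}), outside an exponentially small fraction of the twists, every pair with $d\le2r$ and $\zeta\ne0$ has $|E_\sigma-E_{\sigma'}|\ge\delta=e^{-\epsilon L/4}$.

\emph{Normal form.} We carry out a Schrieffer-Wolff transformation to order $r$. Let $w=Le^{-\epsilon L}$ and $\kappa=(L+1)^{4r}w/\delta\le e^{-\epsilon L/2}$. We construct $S(x)=\sum_{m\le r}x^mS_m$ recursively. Let $Y_m$ be the coefficient of $x^m$ in $e^{S(x)}(H_0+xW)e^{-S(x)}$, computed with $S_1,\dots,S_{m-1}$ only. Let $G_m$ be the part of $Y_m$ that connects states with equal $Z$. Set
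\[
(S_m)_{\sigma\sigma'}=\frac{(Y_m)_{\sigma\sigma'}}{E_\sigma-E_{\sigma'}}\quad\text{if }Z(\sigma)\ne Z(\sigma')\text{ and }d(\sigma,\sigma')\le2m,
\]
and set the other entries to zero. By induction, $Y_m$ is Hermitian, $S_m$ is anti-Hermitian, and both connect only states with $d\le2m$. Thus $[S_m,H_0]=G_m-Y_m$, and including $S_m$ turns the coefficient of $x^m$ into $G_m$.

A row or column of $S_m$ has at most $(L+1)^{4r}$ nonzero entries. Hence
\[
\|S_m\|\le(\kappa/w)\|Y_m\|,\qquad\|[S_m,H_0]\|\le2\|Y_m\|.
\]
Suppose that $\|Y_j\|\le Cw\kappa^{j-1}$ for $j<m$. On the circle $|x|=1/\kappa$, the truncated generator satisfies $\|S(x)\|\le C$ and $\|[S(x),H_0]\|\le Cw/\kappa$. On that circle, therefore,
\[
\big\|e^{S(x)}(H_0+xW)e^{-S(x)}-H_0\big\|\le Cw/\kappa.
\]
Cauchy's estimate gives $\|Y_m\|\le Cw\kappa^{m-1}$, which closes the induction. The same estimate for the full generator bounds the Taylor remainder at $x=1$. With $S=S(1)$,
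\[
\Big\|e^SHe^{-S}-H_0-\sum_{m\le r}G_m\Big\|\le Cw\kappa^r,\qquad\|S\|\le C\kappa.
\]
The operators $H_0$ and $G_m$ commute with $J_0$. So $\tilde J=e^{-S}J_0e^S$ satisfies
\[
\|[H,\tilde J]\|\le e^{-4L},\qquad\|J-\tilde J\|\le e^{-\epsilon L/3}.
\]

\emph{Infinite times.} Cut the spectrum of $H$ at every gap larger than $10^{-L}$. Each resulting cluster has width at most $5^{-L}$. Let $\mathcal P$ be the map that keeps only the matrix elements within clusters. It does not increase norms.

Between different clusters, the matrix elements of $\tilde J$ are at most $10^Le^{-4L}$. Hence $\|\tilde J-\mathcal P\tilde J\|\le20^Le^{-4L}\le e^{-L}$. By Lemma 1(a), each block of $\mathcal PJ$ is within $e^{-L/20}$ of a multiple of the identity. These multiples define $g$, and
\[
\|J-g(H)\|\le2e^{-\epsilon L/3}+e^{-L}+e^{-L/20}\le e^{-cL}.
\]

Statement (i) follows because $g(H)$ is conserved. For (ii), the operators $H+ig(H)$ and $H_0+iJ_0$ are both normal, and they differ by $O(e^{-cL})$ in norm. The eigenvalues of two normal matrices can be matched one to one within a universal constant times the norm of their difference \cite{bhatia}. Finally, $|J_{\alpha\alpha}-g(E_\alpha)|\le e^{-cL}$. \qed

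The size of the fluctuations quoted in the main text follows from (ii) and $D^{-1}\tr J_0^2=2\nu(1-\nu)L^2/(L-1)$.

\end{document}
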